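\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsmath,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}
\newcommand{\zlo}{\,\bar\circ\,}
\newcommand{\JR}{\text{\rm J-R}}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{A direct construction of almost classical solutions\\ to the total variation flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} We give a short proof of the theorem of Kielak, Mucha and
Rybka on existence, uniqueness and regularity of almost classical
solutions to the one-dimensional total variation flow with Dirichlet
data. Between collisions of facets the solution is given by one formula,
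from which all its properties can be read. No approximation, compactness
argument or semigroup theory is used, and degenerate facets need no
separate treatment. The formula also shows that one clause of the
original statement needs a correction: for data with infinitely many flat
pieces the two-sided time derivative may fail to exist at infinitely many
times. With the right derivative, the equation holds at every positive
time.

\section{Introduction}

We are concerned with the problem
\begin{equation}\label{tv}
u_t-\frac{d}{dx}\sgn(u_x)=0,\qquad u(0,t)=a_b,\quad u(1,t)=a_e,\qquad
u(\cdot,0)=u_0 .
\end{equation}
It describes the gradient flow of the total variation on an interval, a
model used in image denoising and in the theory of crystal growth. Its
solutions develop flat parts, called facets, at their local extrema.
Kielak, Mucha and Rybka \cite[Theorem 2.1]{KMR} considered piecewise
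monotone data with $u_{0,x}\in BV$. Their theorem says that this class is
preserved, and that the unique solution is {\it almost classical}: apart
from a few exceptional points and times, (\ref{tv}) holds pointwise, with
an explicit selection $\sgn\zlo u_x$ in place of $\sgn(u_x)$. Our purpose
is to prove this by elementary calculus.

The proof in \cite{KMR} solves the resolvent problem, estimates the error
of the Yosida approximation, solves the approximate evolution by a fixed
point argument and passes to the limit between the collision times. The
other approaches known to us give parts of the theorem, often for more
general data or equations. They are of two kinds.

1) Nonlinear semigroup theory provides a solution, see \cite{FG},
\cite{ABCM}, whose properties are then found by further arguments.
Bonforte and Figalli \cite{BF} use time discretization and approximation
by step functions. Briani, Chambolle, Novaga and Orlandi \cite{BCNO}
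reduce the flow with natural boundary conditions to an obstacle problem.

2) Uniformly parabolic regularization, followed by a compactness
argument, is used by Mucha and Rybka \cite{MR} and by Matusik and Rybka
\cite{MaR}. In \cite{MR} it yields the $BV$ bound on $u_x$ for any
monotone nonlinearity, and almost classical solutions for convex data.

We write the solution down instead, by cutting off the area $2t$ at each
local extremum. This rule is not new. It is used for the resolvent problem
in \cite[Lemma 3.1]{KMR}. It is also given in \cite[Section 2.7]{BF},
together with a restart at each collision, as an informal description of
the flow outside pathological cases. For step functions it is well known
that one can check a formula and restart, see \cite{BF}, \cite{GKL}. The
uniqueness argument below is the usual one, and the idea of integrating
the flux in time is taken from \cite{BCNO}.

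What we add is a form of the cutting rule which proves the whole theorem
by itself. It rests on two observations. First, the area cut off is a
convex function of the depth of the cut, and its right derivative is the
length of the facet. Inverting this function gives the law of motion at
every time. We never have to follow the endpoints of facets, which may
jump. Second, $u_x(\cdot,t)$ is the initial derivative composed with a
nondecreasing map, so its variation cannot grow.

Section \ref{secdef} contains the definitions and the statements,
including the correction mentioned in the abstract. The main theorem is
proved in Sections \ref{seccut} and \ref{secflow}; no result of the papers
quoted above is used there. In Section \ref{secex} we bound the extinction
time and show by an example that the correction is necessary.

\section{The composition $\bar\circ$ and the main result}\label{secdef}

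We recall the notions of \cite[Section 2]{KMR}, identifying a facet with
its projection on the $x$-axis. Monotonicity is meant in the weak sense,
$\sgn 0=[-1,1]$, $|F|$ is the length of $F$, and $u(t)=u(\cdot,t)$. Let
$X$ be the set of absolutely continuous functions $v$ on $[0,1]$ with
$v(0)=a_b$ and $v(1)=a_e$.

\begin{definition}
A function $v\in X$ is {\it admissible}, $v\in AF$, if $v_x\in BV[0,1]$
and $[0,1]$ splits into finitely many intervals on which $v$ is monotone.
In this case we also write $v_x\in\JR$.

A {\it facet} of $v$ is a connected component $F=[p,q]$, $p\le q$, of a
level set of $v$. It is {\it essential}, with {\it transition number}
$\kappa_F\in\{-1,1\}$, if $0<p\le q<1$ and $\kappa_F(v-v(p))>0$ on
$(p-\epsilon,p)\cup(q,q+\epsilon)$ for some $\epsilon>0$. The other facets
of positive length, including those touching the boundary, are {\it zero
curvature facets}. We denote by $K_{ess}(v_x)$ the number of essential
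facets and by $L(v_x)$ their least length ($+\infty$ if there are none).
Finally,
$$
\|v_x\|_{\JR}=\|v_x\|_{L_1}+\|Dv_x\|+K_{ess}(v_x),
$$
where $\|Dv_x\|$ is the total variation of the measure $Dv_x$.
\end{definition}

Call a partition $0=c_0<c_1<\dots<c_{K+1}=1$ {\it alternating} for $v$ if
$v$ is monotone and nonconstant on each $[c_i,c_{i+1}]$, with opposite
directions on adjacent pieces. In that case the facets through
$c_1,\dots,c_K$ are distinct and essential. No other facet is essential,
since it touches the boundary or lies in some $(c_i,c_{i+1})$. For
nonconstant $v\in AF$, a partition into the least number of intervals of
monotonicity is alternating, because otherwise two pieces could be joined.
Hence
\begin{equation}\label{count}
K_{ess}(v_x)+1\ \text{ is the least number of intervals of monotonicity of }v .
\end{equation}

\begin{definition}
Let $v\in AF$ and $L(v_x)>0$. On an essential facet $F=[p,q]$ we let
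$\sgn\zlo v_x$ be the affine function equal to $-\kappa_F$ at $p$ and to
$\kappa_F$ at $q$. On each component of the rest of $[0,1]$ the function
$v$ is monotone. There we set $\sgn\zlo v_x=1$ if $v$ is nondecreasing,
and $\sgn\zlo v_x=-1$ otherwise.
\end{definition}

For $v\in X$ let $S(v)$ be the set of all $\sigma\in W^1_2(0,1)$ with
$\sigma\in\sgn v_x$ a.e. The function $\sgn\zlo v_x$ is continuous and
piecewise affine, it belongs to $S(v)$, and
\begin{equation}\label{curv}
\partial_x\sgn\zlo v_x=\sum_{F\text{ essential}}\frac{2\kappa_F}{|F|}\,\one_F
\end{equation}
except at the endpoints of the essential facets. If $v\in AF$ and
$\sigma\in S(v)$, then $\sigma(x)\in\sgn v_x(x\pm)$ at every point, because
the graph of $\sgn$ is closed. So it makes no difference whether the
inclusion is required a.e.\ or, as in \cite{KMR}, everywhere for the
Clarke differential.

Mild solutions are defined in \cite[Section 3]{KMR} by integrating the
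resolvent equation in $x$. This can be applied to (\ref{tv}) with a finite
or with an infinitesimal time step, and we treat both readings.

\begin{definition}
We call $u$, with $u(0)=u_0$, a {\it mild solution} on $[0,T]$ in the
sense (M1), respectively (M2), if the following holds.
\begin{itemize}
\item[(M1)] For each $t\in(0,T]$ we have $u(t)\in X$, and there is
$\sigma\in S(u(t))$ with
$$
\int_0^x(u(y,t)-u_0(y))\,dy=t\,(\sigma(x)-\sigma(0)),\qquad x\in[0,1].
$$
\item[(M2)] The map $t\mapsto u(t)\in L_2(0,1)$ is continuous on $[0,T]$
and locally absolutely continuous on $(0,T]$. For a.e.\ $t$ we have
$u(t)\in X$, and there is $\sigma\in S(u(t))$ with
$$
\int_0^xu_t(y,t)\,dy=\sigma(x)-\sigma(0),\qquad x\in[0,1].
$$
\end{itemize}
\end{definition}

We do not assume $L(u_{0,x})>0$, so the next statement covers both
Theorem 2.1 and Theorem 2.2 of \cite{KMR}.

\begin{theorem}\label{main}
For every $u_0\in AF$ there is a continuous function $u$ on
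$[0,1]\times[0,\infty)$ with $u(0)=u_0$ and with the following properties.
\begin{itemize}
\item[(a)] On every $[0,T]$ it is the unique mild solution of (\ref{tv})
in the sense (M1), and also the unique one in the sense (M2).
\item[(b)] For all $t>0$ we have $u(t)\in AF$, $L(u_x(t))>0$ and
$\|u_x(t)\|_{\JR}\le\|u_{0,x}\|_{\JR}$. In particular,
$u_x\in L_\infty(0,T;\JR)$.
\item[(c)] For all $t>0$, and for $t=0$ if $L(u_{0,x})>0$, the right time
derivative satisfies
\begin{equation}\label{ac}
\partial_t^+u=\partial_x\sgn\zlo u_x
\end{equation}
at every $x$ other than the endpoints of the essential facets of $u(t)$.
There are at most $2K_{ess}(u_{0,x})$ such endpoints.
\item[(d)] For $t>0$ outside an at most countable set $E$, statement (c)
holds with the two-sided derivative $u_t$. The set $E$ is finite if $u_0$
has finitely many zero curvature facets.
\end{itemize}
\end{theorem}

Part (d) differs from \cite{KMR}, where infinitely many zero curvature
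facets are allowed and the set of exceptional times is nevertheless said
to be finite. For the two-sided derivative that assertion is false, see
Section \ref{secE}. We also check there that our set $E$ is the smallest
possible one. Thus we obtain the original assertion for every datum for
which it is true.

The result on asymptotics, \cite[Theorem 2.3]{KMR}, follows as well, with
a bound independent of the number of facets.

\begin{theorem}\label{asymp}
The solution is monotone in $x$ and independent of $t$ for
$t\ge\frac12\osc u_0$, where $\osc u_0=\max u_0-\min u_0$.
\end{theorem}

\section{Truncation of the extrema}\label{seccut}

In this section we solve (\ref{tv}) up to the first collision. Let
$v\in AF$ be nonmonotone. Fix an alternating partition
$c_0<\dots<c_{K+1}$, so that $K=K_{ess}(v_x)\ge1$. For $i=1,\dots,K$ let
$\kappa_i$ be the transition number of the facet through $c_i$, and put
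$$
d_i(x)=\begin{cases}|v(x)-v(c_i)|&\text{if }c_{i-1}<x<c_{i+1},\\
+\infty&\text{otherwise,}\end{cases}
\qquad
\Phi_i(r)=\int_0^1(r-d_i(x))_+\,dx .
$$
Thus $\Phi_i(r)$ is the area removed by a cut of depth $r$ at the $i$-th
extremum. The function $\Phi_i$ is convex and $\Phi_i(0)=0$. By dominated
convergence its one-sided derivatives are
\begin{equation}\label{dPhi}
\partial_r^+\Phi_i(r)=|\{d_i\le r\}|,\qquad
\partial_r^-\Phi_i(r)=|\{d_i<r\}| ,
\end{equation}
and they are positive for $r>0$. Therefore the equation
$$
\Phi_i(r_i(t))=2t
$$
defines a continuous, concave, strictly increasing map $r_i$ of
$[0,\infty)$ onto itself. We account for the boundary conditions by
setting $r_0=r_{K+1}=0$.

Let $\delta_i=|v(c_{i+1})-v(c_i)|>0$, and let $\tau\in(0,\infty)$ be the
first time at which $r_i+r_{i+1}=\delta_i$ for some $i\in\{0,\dots,K\}$.
We define
\begin{equation}\label{formula}
u(x,t)=v(x)+\sum_{i=1}^K\kappa_i\,\bigl(r_i(t)-d_i(x)\bigr)_+ ,
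\qquad 0\le t\le\tau .
\end{equation}
We shall use the sets
$$
F_i(t)=\{d_i\le r_i(t)\},\qquad G_i(t)=\{d_i<r_i(t)\}.
$$
They are intervals which grow with $t$. For $0<t\le\tau$ the interval
$G_i(t)$ is open and contains $c_i$. The $G_i(t)$ are pairwise disjoint,
because $d_i+d_{i+1}=\delta_i\ge r_i+r_{i+1}$ on $(c_i,c_{i+1})$. Since
$v=v(c_i)+\kappa_id_i$ on $G_i(t)$, we have
\begin{equation}\label{flat}
u(t)=v(c_i)+\kappa_ir_i(t)\ \text{ on }G_i(t),\qquad
u(t)=v\ \text{ outside }\textstyle\bigcup_iG_i(t).
\end{equation}

\begin{lemma}\label{space}
(i) For $0\le t<\tau$ the essential facets of $u(t)$ are
$F_1(t),\dots,F_K(t)$, with transition numbers $\kappa_1,\dots,\kappa_K$.
The function $u(\tau)$ has fewer than $K$ essential facets.

(ii) For $0<t\le\tau$ we have $u(t)\in AF$, $L(u_x(t))>0$ and
$\|u_x(t)\|_{\JR}\le\|v_x\|_{\JR}$.

(iii) If $0\le s\le t\le\tau$, then $u_x(x,t)\in\{0,u_x(x,s)\}$ for a.e.\ $x$.
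\end{lemma}

\begin{proof}
Each term of the sum in (\ref{formula}) vanishes at $x=0$ and $x=1$, and
it is continuous because $r_i\le\min\{\delta_{i-1},\delta_i\}$. If $v$ is
nondecreasing on $[c_i,c_{i+1}]$, then on this piece (\ref{formula}) reads
\begin{equation}\label{clamp}
u(t)=\min\{\max\{v,\alpha\},\beta\},\qquad
\alpha=v(c_i)+r_i(t)\ \le\ \beta=v(c_{i+1})-r_{i+1}(t).
\end{equation}
On the other pieces the same holds for $-u$ and $-v$. So $u(t)\in X$, and
on each piece $u(t)$ is monotone in the same direction as $v$, with
oscillation $\delta_i-r_i(t)-r_{i+1}(t)$.

For $t<\tau$ the partition is therefore alternating for $u(t)$, and by
(\ref{clamp}) the facet through $c_i$ is $F_i(t)$. For $t=\tau$ there is a
piece on which $u(t)$ is constant. It can be joined to a neighbor, and
(\ref{count}) completes the proof of (i). For any $t\in(0,\tau]$, an
essential facet of $u(t)$ cannot lie in an open interval of monotonicity.
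Hence it contains one of $c_1,\dots,c_K$, and by (\ref{flat}) the
corresponding $G_i(t)$. This gives $L(u_x(t))>0$.

It remains to examine $u_x$. The number $0$ lies between the one-sided
limits of $v_x$ at $c_i$, $1\le i\le K$. So $v_x$ has a representative $g$
which vanishes at $c_1,\dots,c_K$ and whose pointwise variation equals
$\|Dv_x\|$. Let $\pi_t$ send each $G_i(t)$ to $c_i$ and fix all other
points of $[0,1]$. By (\ref{flat}),
$$
u_x(t)=g\,\one_{[0,1]\setminus\bigcup_iG_i(t)}=g\circ\pi_t\qquad\text{a.e.}
$$
The first equality gives (iii) and $\|u_x(t)\|_{L_1}\le\|v_x\|_{L_1}$. The
second gives $\|Du_x(t)\|\le\|Dv_x\|$, because $\pi_t$ is nondecreasing.
Together with (i), this proves (ii).
\end{proof}

We call $t\in(0,\tau)$ an {\it absorption time} if $|F_i(t)|>|G_i(t)|$ for
some $i$. This means that $d_i=r_i(t)$ on a zero curvature facet of $v$.
Since $r_i$ is strictly increasing, it happens at most once for a given
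$i$ and a given facet. Hence there are at most countably many absorption
times, and finitely many if $v$ has finitely many zero curvature facets.

\begin{lemma}\label{time}
The map $t\mapsto u(t)\in C[0,1]$ is absolutely continuous on $[0,\tau]$.
Away from the endpoints of the intervals $F_i(t)$, equation (\ref{ac})
holds for $0<t<\tau$, and also for $t=0$ if $L(v_x)>0$. If $t\in(0,\tau)$
is not an absorption time, it holds there with the two-sided derivative.
\end{lemma}

\begin{proof}
We have $\|u(t)-u(s)\|_\infty\le\sum_i|r_i(t)-r_i(s)|$, and continuous
concave functions are absolutely continuous. By (\ref{dPhi}) and the rule
for differentiating an inverse function, $\partial_t^+r_i=2/|F_i(t)|$ and
$\partial_t^-r_i=2/|G_i(t)|$ whenever these lengths are positive. As $r_i$
is continuous and strictly increasing, (\ref{formula}) gives, at every $x$,
\begin{equation}\label{dt}
\partial_t^+u=\sum_{i=1}^K\frac{2\kappa_i}{|F_i(t)|}\,\one_{F_i(t)},\qquad
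\partial_t^-u=\sum_{i=1}^K\frac{2\kappa_i}{|G_i(t)|}\,\one_{G_i(t)} .
\end{equation}
The first formula is valid for $0<t<\tau$, and for $t=0$ if $L(v_x)>0$.
By Lemma \ref{space}(i) and (\ref{curv}), it is equation (\ref{ac}). The
second is valid for $0<t\le\tau$. If $t\in(0,\tau)$ is not an absorption
time, then each $G_i(t)$ is the interior of $F_i(t)$, so the two sums
agree away from the endpoints.
\end{proof}

\section{The construction of the flow}\label{secflow}

\begin{proof}[Proof of Theorem \ref{main}]
Put $t_0=0$ and $u(0)=u_0$. If $u(t_k)$ is not monotone, we apply Section
\ref{seccut} to $v=u(t_k)$, set $t_{k+1}=t_k+\tau$, and define $u$ on
$[t_k,t_{k+1}]$ by (\ref{formula}), shifted in time. By Lemma \ref{space},
$u(t_{k+1})$ is admissible and has fewer essential facets than $u(t_k)$.
So $u(t_N)$ is monotone for some $N\le K_{ess}(u_{0,x})$. For $t\ge t_N$
we put $u(t)=u(t_N)$; then both sides of (\ref{ac}) vanish.

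\smallskip
{\it Regularity.} Part (b) follows from Lemma \ref{space}(ii). Part (c)
follows from Lemma \ref{time}, which applies also at the times $t_k$,
$1\le k<N$, since $L(u_x(t_k))>0$. Let $E$ consist of $t_1,\dots,t_N$ and
of the absorption times of all $N$ stages. By (\ref{flat}), if $u(t_k)$
has finitely many facets of positive length, then so has $u(t_{k+1})$.
Hence Lemma \ref{time} gives (d) too.

\smallskip
{\it The function $u$ is a mild solution.} For $s>0$ let
$\sigma(\cdot,s)=\sgn\zlo u_x(s)\in S(u(s))$. The map $t\mapsto u(t)$ is
absolutely continuous with values in $L_2$, and by (c) its derivative is
$\sigma_x$ for a.e.\ $t$. This is (M2). Now fix $t>0$. Integrating the
identity in (M2) over $(0,t)$, we obtain the identity in (M1) with the
function
$$
\bar\sigma(x)=\frac1t\int_0^t\sigma(x,s)\,ds .
$$
In particular $\bar\sigma\in W^1_2$, and clearly $|\bar\sigma|\le1$. For
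$0<s\le t$, Lemma \ref{space}(iii), applied stage by stage, shows that
$u_x(x,t)\in\{0,u_x(x,s)\}$ for a.e.\ $x$. Thus
$\sigma(x,s)u_x(x,t)=|u_x(x,t)|$ for a.e.\ $x$. Averaging in $s$ gives
$\bar\sigma u_x(t)=|u_x(t)|$ a.e. So $\bar\sigma\in S(u(t))$, and (M1)
holds.

\smallskip
{\it Uniqueness.} Let $u^1,u^2$ be mild solutions in the same sense, with
selections $\sigma^1,\sigma^2$ at time $t$, and let $w=u^1-u^2$. Since
$w(t)$ vanishes at both ends of $[0,1]$ and $\sgn$ is monotone,
$$
Q:=\int_0^1(\sigma^1-\sigma^2)_x\,w\,dx
=-\int_0^1(\sigma^1-\sigma^2)(u^1_x-u^2_x)\,dx\le0 .
$$
In the case (M1) we have $\|w(t)\|_{L_2}^2=tQ\le0$. In the case (M2) we
have $\frac{d}{dt}\|w(t)\|_{L_2}^2=2Q\le0$ for a.e.\ $t$, and $w(0)=0$. In
both cases $w=0$.
\end{proof}

\section{Asymptotics and examples}\label{secex}

\subsection{A proof of Theorem \ref{asymp}}

It suffices to show that $t_N\le\frac12\osc u_0$. Let $0<t<t_N$, so that
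$u(t)$ has an essential facet $F=[p,q]$. Then $\kappa_Fu_x(t)>0$ on a set
of positive measure in every right neighborhood of $q$. As
$\bar\sigma\in S(u(t))$ is continuous, $\bar\sigma(q)=\kappa_F$. In the
same way $\bar\sigma(p)=-\kappa_F$. By (\ref{clamp}) the values of $u$ lie
in $[\min u_0,\max u_0]$, so (M1) yields
$$
2t=\Bigl|\int_p^q(u(x,t)-u_0(x))\,dx\Bigr|\le\osc u_0 .
$$
Letting $t\to t_N$ finishes the proof. \qed

\subsection{The exceptional times}\label{secE}

At every time in $E$ the two-sided derivative $u_t$ fails to exist on a
whole interval of values of $x$, so no time can be removed from $E$. At an
absorption time this is visible in (\ref{dt}). At the end of a stage, the
left derivative near $c_i$, $1\le i\le K$, is nonzero and has the sign of
$\kappa_i$, while some piece $[c_j,c_{j+1}]$ lies in a single facet. By (c)
and (\ref{curv}), the right derivative is constant inside that facet. If
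$0<j<K$, it cannot have both of the opposite signs $\kappa_j$,
$\kappa_{j+1}$. If $j=0$ or $j=K$, it is zero, because the facet touches
the boundary.

Here is an admissible datum for which $E$ is infinite. Let
$u_0(0)=\frac14$ and
$$
u_{0,x}=-\one_{(0,\frac14)}
+\sum_{n=1}^\infty2^{-n}\,\one_{(1-\frac1{2n},\,1-\frac1{2n+1})} .
$$
Then $\|Du_{0,x}\|=3$, and $u_0$ is nonincreasing on $[0,\frac12]$ and
nondecreasing on $[\frac12,1]$. Its only essential facet is
$[\frac14,\frac12]$, at height $0$. Thus $u_0\in AF$, with $a_b=\frac14$
and $a_e=u_0(1)\in(0,\frac14)$, and $L(u_{0,x})=\frac14$.

In the notation of Section \ref{seccut} we have $K=1$, $d_1=u_0$ on
$(0,1)$, and $r_1(\tau)=a_e$. The solution is
$$
u(x,t)=\max\{u_0(x),r_1(t)\},\qquad 0\le t\le\tau .
$$
The heights $h_n$ of the zero curvature facets
$Z_n=[1-\frac1{2n+1},1-\frac1{2n+2}]$ increase strictly to $a_e$. At the
distinct times $s_n=\frac12\Phi_1(h_n)\in(0,\tau)$ we have
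$|F_1(s_n)|=|G_1(s_n)|+|Z_n|$. By (\ref{dt}),
$$
\partial_t^+u(x,s_n)<\partial_t^-u(x,s_n)\qquad
\text{for all }x\in[\tfrac14,\tfrac12]\text{ and all }n\ge1 .
$$
So the assumption in the last sentence of Theorem \ref{main}(d) cannot be
dropped.

\end{document}
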